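\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Frob}{\mathrm F}
\newcommand{\spat}{\mathrm{sp}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calX}{\mathcal X}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\thetan}{\widehat\theta_n}

\begin{document}

\title[A Short Proof of the RBF Likelihood Asymptotics]{A Short Proof of the
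Fixed-Domain Asymptotics of Maximum Likelihood Estimation for Gaussian
Processes with an RBF Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian process with a radial basis function (RBF) kernel is usually fitted
by maximizing the likelihood over the spatial variance, the lengthscale, and the
nugget. Qaqish, Banerjee, and Li recently determined how this estimator behaves
when the design fills a bounded domain. It is asymptotically normal, with
exponential tails and convergent moments, at logarithmic rates for the first two
parameters and at rate $n^{-1/2}$ for the third. Their proof reconstructs a
growing number of Taylor coefficients of the field and then applies chaining to
the likelihood ratio. We prove the same theorem, under the same assumptions,
from four short lemmas. The main observation is that three determinants suffice
to separate the parameters at the sharp scales. One belongs to the full data.
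The other two belong to local averages on two small grids, and are computed by
Vandermonde's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Gaussian processes (GPs) serve as models for unknown functions in regression,
spatial statistics, and computer experiments \citep{stein1999,rasmussen2006}. A
common choice of covariance is the radial basis function (RBF) kernel
\begin{equation}\label{eq:kernel}
 K_{s,l}(x,x')=s\exp\Bigl(-\frac{\norm{x-x'}^2}{2l^2}\Bigr),\qquad x,x'\in\R^p,
\end{equation}
with spatial variance $s$ and lengthscale $l$. The data are $n$ values of the
process, corrupted by independent noise whose variance $t$ is called the nugget.
All three parameters are typically fitted by the maximum likelihood estimator
(MLE).

When the locations stay in a bounded set, the observations are so strongly
dependent that classical likelihood theory does not apply. The behavior of the
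joint MLE in this regime was settled by \citet{qaqish2026}. With
$b_n=\log n/\log\log n$, they proved that the errors in $s$, $l$, and $t$ have
orders
\[
 b_n^{-p/2},\qquad b_n^{-(p+2)/2},\qquad n^{-1/2},
\]
and they obtained a normal limit, exponential tail bounds, and convergence of
moments. Their argument passes through fifteen auxiliary statements. At its
center is a weighted Legendre regression that recovers about $b_n^p$ Taylor
coefficients of the latent field, followed by an analysis of the successive
conditional laws of those coefficients.

This paper gives a shorter proof of their theorem, with no change in hypotheses
or conclusions. There are three simplifications.
\begin{enumerate}[label=(\arabic*)]
\item \emph{No Taylor coefficient of the field is estimated.} By Jensen's
inequality, two centered Gaussian laws are far apart as soon as some linear
statistic has different covariance determinants under them. Plain local averages
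on grids with $m$ and $2m$ points per side, where $m\asymp b_n$, have nearly
explicit determinants. These two numbers determine $s$ and $l$ at the right
scales.
\item \emph{One matrix inequality bounds all the covariance derivatives.} It
replaces the reduced likelihood, its splitting into signal and noise blocks, and
the recursion for differentiated features.
\item \emph{Morrey's inequality controls both suprema that occur.} It replaces
chaining in the tail bound, and it makes the second and third derivatives of the
log likelihood unnecessary in the local expansion.
\end{enumerate}
Apart from elementary probability and linear algebra, we use three textbook
facts, all stated in Appendix~\ref{app:standard}. No result of
\citet{qaqish2026} is assumed.

Section~\ref{sec:back} describes the model and earlier work.
Section~\ref{sec:theory} states the theorem and outlines the argument, and
Section~\ref{sec:discussion} comments on its scope. The appendices contain the
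full proof.

\section{Background and related work}\label{sec:back}

\subsection{Background}

Let $\calX\subset\R^p$ be a fixed bounded set and $F$ a centered GP with
covariance \eqref{eq:kernel}. At deterministic points
$x_{n,1},\dots,x_{n,n}\in\calX$ we observe
$Y_{n,i}=F(x_{n,i})+\varepsilon_{n,i}$, where the $\varepsilon_{n,i}$ are
independent $N(0,t)$ variables, independent of $F$. With $\theta=(s,l,t)$, the
data vector $Y_n$ has law
\[
 P_\theta=N_n(0,\Sigma_\theta),\qquad \Sigma_\theta=sR(l)+tI_n,\qquad
 R(l)_{ij}=\exp\Bigl(-\frac{\norm{x_{n,i}-x_{n,j}}^2}{2l^2}\Bigr).
\]
The dependence of $P_\theta$, $\Sigma_\theta$, and $R$ on $n$ is left implicit.

\subsection{Related work on RBF parameter inference}\label{sec:related}

Theorem~\ref{thm:main} below is due to \citet{qaqish2026}, and we know of no
other proof of it. We keep their overall plan, which follows
\citet{ibragimov1981}: bound the Hellinger affinity, localize the global
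maximizer, and expand the likelihood. We also take from them the use of a
parameter-free linear statistic to bound the affinity, polynomial truncation at
degree of order $b_n$, the change of measure for moments of the score, and the
deduction of the information lower bound from the affinity bound. The final
argmax and uniform integrability arguments are standard and are essentially
theirs.

\citet{loh2000} found the RBF likelihood in closed form for noiseless lattice
data and proved consistency of sieve MLEs. The determinant formula
\eqref{eq:vandermonde} belongs to that lattice theory. Our use of it is to
control the exact MLE for noisy, irregular data. For noiseless scattered data,
\citet{loh2026} constructed consistent estimators that are not based on the
likelihood. \citet{pramanick2026} used the determinant bounds of
\citet{floater2026} to bound lengthscale estimators from below when a fixed
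univariate function is observed without noise. The general efficiency theory of
\citet{castruccio2026} concerns spectral densities with power-law tails, and so
excludes the RBF kernel.

Several devices come from other areas. Averaging neighboring observations to
suppress noise is familiar from high-frequency statistics \citep{jacod2009}.
Bounding the inverse of a Vandermonde matrix through Lagrange polynomials is
classical \citep{gautschi1962}. Combining hypercontractivity with H\"older's
inequality, at an exponent tuned to the degree, is routine in the analysis of
Boolean functions \citep[Chapter~9]{odonnell2014}. Sobolev embeddings are an
established tool for suprema of likelihood fields; see
\citet[Remark~2.2]{yoshida2021}.

\section{Theory}\label{sec:theory}

\subsection{Problem setup, assumptions, and notations}

Write $\theta_0=(s_0,l_0,t_0)$ for the true parameter, and let $\thetan$ be any
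measurable maximizer over $\Theta$ of
\[
 \ell_n(\theta)=-\tfrac12\log\det\Sigma_\theta
 -\tfrac12Y_n^\top\Sigma_\theta^{-1}Y_n .
\]
The two assumptions are those of \citet{qaqish2026}.

\begin{assumption}[Parameter set]\label{ass:parameter}
The set $\Theta=[s_-,s_+]\times[l_-,l_+]\times[t_-,t_+]$ is a compact box in
$(0,\infty)^3$, and $\theta_0$ lies in its interior.
\end{assumption}

\begin{assumption}[Coverage]\label{ass:coverage}
For some nondegenerate closed cube $Q\subset\calX$ and some $C_h,\kappa>0$,
every point of $Q$ is within distance $C_hn^{-\kappa}$ of a design point once
$n$ is large.
\end{assumption}

The Fisher information has entries
$[\calI_n(\theta)]_{aa'}=\frac12\tr(\Sigma_\theta^{-1}\partial_a\Sigma_\theta\,
\Sigma_\theta^{-1}\partial_{a'}\Sigma_\theta)$ for $a,a'\in\{s,l,t\}$. Put
\begin{gather*}
 D_n=\diag(d_s,d_l,d_t)=\diag\bigl(b_n^{p/2},b_n^{p/2+1},\sqrt n\bigr),\qquad
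 \epsilon_n=b_n^{-p/2},\\
 J_n=D_n^{-1}\calI_n(\theta_0)D_n^{-1},\qquad
 \Delta_n=D_n^{-1}\nabla\ell_n(\theta_0),\qquad
 \widehat h_n=D_n(\thetan-\theta_0).
\end{gather*}
A vector $h\in\R^3$ is split as $(h_\spat,h_t)$, with $h_\spat=(h_s,h_l)$.
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
$p,\Theta,\calX,Q,C_h,\kappa$ and may differ from line to line. The symbols $\PP$
and $\E$ refer to $\theta_0$. We write $\norm\cdot_\op$, $\norm\cdot_\Frob$, and
$\norm\cdot_*$ for the operator, Frobenius, and trace norms, and $\preceq$ for the
Loewner order.

\subsection{MLE asymptotics}

\begin{theorem}[{\citealp[Theorem~3.1]{qaqish2026}}]\label{thm:main}
Suppose that Assumptions~\ref{ass:parameter} and~\ref{ass:coverage} hold, and let
$Z\sim N_3(0,I_3)$.
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item \textbf{Fisher information.} For large $n$ we have
$cI_3\preceq J_n\preceq CI_3$ and
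\[
 J_n=\begin{pmatrix}J_{n,\spat}&o(1)\\ o(1)&(2t_0^2)^{-1}+o(1)\end{pmatrix},
 \qquad cI_2\preceq J_{n,\spat}\preceq CI_2 .
\]
\item \textbf{Expansion and rates.} We have
$\widehat h_n=J_n^{-1}\Delta_n+o_\PP(1)$. Hence $\thetan$ is consistent, and
\[
 \widehat s_n-s_0=O_\PP(b_n^{-p/2}),\qquad
 \widehat l_n-l_0=O_\PP(b_n^{-(p+2)/2}),\qquad
 \widehat t_n-t_0=O_\PP(n^{-1/2}).
\]
\item \textbf{Asymptotic normality.} Whenever the $3\times3$ matrices $M_n$
satisfy $M_n^\top M_n=\calI_n(\theta_0)$, we have
$M_n(\thetan-\theta_0)\Rightarrow Z$. Also
$\sqrt n(\widehat t_n-t_0)\Rightarrow N(0,2t_0^2)$.
\item \textbf{Tails.} There is $n_0$ such that, for $n\ge n_0$ and $H\ge0$,
\[
 \PP\{\norm{\widehat h_{n,\spat}}\ge H\}\le Ce^{-c\min(H^2,\,b_n^{p/2}H)},
 \qquad \PP\{|\widehat h_{n,t}|\ge H\}\le Ce^{-cH^2}.
\]
\item \textbf{Moments.} Each $\lambda>0$ admits an $n_\lambda$ with
$\sup_{n\ge n_\lambda}\E e^{\lambda\norm{\widehat h_n}}<\infty$. If
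$f:\R^3\to\R$ is continuous and $f(x)e^{-\lambda\norm x}$ is bounded for some
$\lambda$, then, with $M_n$ as in (iii),
\[
 \E f(\widehat h_n)-\E f(J_n^{-1/2}Z)\to0,\qquad
 \E f\bigl(M_n(\thetan-\theta_0)\bigr)\to\E f(Z).
\]
This covers all polynomial moments. In particular, $\E\widehat h_n\to0$ and
$\E\widehat h_n\widehat h_n^\top-J_n^{-1}\to0$.
\end{enumerate}
\end{theorem}

The proof gives part (iv) for every $\theta_0\in\Theta$, including boundary
points, with the same $c$, $C$, and $n_0$.

\subsection{Minimax optimality}

The minimax rates of \citet[Theorem~3.3]{qaqish2026} follow from the same lemmas
in a few lines.

\begin{corollary}\label{cor:minimax}
Under Assumptions~\ref{ass:parameter} and~\ref{ass:coverage}, for
$a\in\{s,l,t\}$ and large $n$,
\[
 c\,d_a^{-2}\le\inf_{\widetilde\theta_a}\sup_{\theta\in\Theta}
 \E_\theta(\widetilde\theta_a-\theta_a)^2
 \le\sup_{\theta\in\Theta}\E_\theta(\widehat\theta_{n,a}-\theta_a)^2
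 \le C\,d_a^{-2},
\]
where the infimum is over all estimators. The first inequality does not need
Assumption~\ref{ass:coverage}.
\end{corollary}

\subsection{Proof outline and key ideas}

\textbf{Upper bounds from one comparison.}
The quadratic form $v^\top R(l)v$ is the Gaussian mean square of a trigonometric
sum with bounded frequencies. Up to a negligible error, this sum is a polynomial
of degree $O(b_n)$. Differentiating $k$ times in $l$ inserts a weight into the
mean square, and on such polynomials the weight costs at most $Cb_n^k$. Thus each
derivative we need is dominated by a multiple of one matrix of rank $O(b_n^p)$,
plus a small error (Lemma~\ref{lem:upper}).

\textbf{Lower bounds from three determinants.}
Local averaging gives nearly noiseless values of $F$ on a grid with $k\asymp b_n$
points per side. By Vandermonde's formula, replacing $\theta_0$ by $\theta$
changes the log determinant of their covariance, per grid point, by about
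\[
 \log(s/s_0)-pk\log(l/l_0).
\]
This cannot be small for both $k=m$ and $k=2m$ unless $\log(s/s_0)$ and
$b_n\log(l/l_0)$ are both small. Each grid has order $b_n^p$ points, which
explains the two logarithmic rates. For the full data, the change per observation
is about $\log(t/t_0)$, which explains the third rate. Jensen's inequality turns
these three facts into a bound on the affinity (Lemma~\ref{lem:separation}).

\textbf{From separation to the limit theorem.}
The likelihood ratio is at least one at the MLE. Morrey's inequality converts
this pointwise fact into a lower bound for an integral, whose expectation is
controlled by the affinity (Lemma~\ref{lem:localization}). This gives the tails.
The same inequality, applied to the score, gives a uniform quadratic expansion
(Lemma~\ref{lem:expansion}), and the remaining assertions follow.

\section{Discussion and future work}\label{sec:discussion}

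The kernel enters only through Lemmas~\ref{lem:upper} and~\ref{lem:separation}.
The rest of the argument applies to other Gaussian covariance models once
analogues of those two are available. Coverage enters at a single step, where it
supplies polynomially many observations polynomially close to each of $O(b_n^p)$
grid nodes.

The grids are chosen for convenience and capture only a fraction of the
information. Like the original proof, ours therefore does not decide for which
designs $J_{n,\spat}$ converges, nor does it identify the limit. We have not
revisited the corollaries of \citet{qaqish2026} on the log scale, estimated
information, and random designs.

\appendix

\section*{Appendices: Overview}

Appendix~\ref{app:lemmas} lists the standard facts and states the four lemmas.
Appendix~\ref{app:main} derives the main results from them, and
Appendix~\ref{app:proofs} proves the lemmas. From now on we drop the index $n$
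from $b,\epsilon,D,J,\Delta,\widehat h,Y$, and $x_i$. All statements are for
sufficiently large $n$. We use freely that $b\log b\sim\log n$, and that
$C^b=n^{o(1)}$ and $b^C=n^{o(1)}$.

\section{Lemmas}\label{app:lemmas}

\subsection{Standard facts}\label{app:standard}

\textbf{Hypercontractivity} (\citealp{nelson1973};
\citealp[Chapter~5]{janson1997}). If $P$ is a polynomial of degree at most $d$ in
finitely many independent standard normal variables, then
\begin{equation}\label{eq:hyper}
 \norm P_{L^q}\le(q-1)^{d/2}\norm P_{L^2},\qquad q\ge2 .
\end{equation}
For $X\sim N_n(0,I_n)$ and symmetric $B$, put
$\chi(B)=\frac12(X^\top BX-\tr B)$. This has mean zero and variance
$\frac12\norm B_\Frob^2$, so
\begin{equation}\label{eq:qf}
 \norm{\chi(B)}_{L^8}\le7\norm B_\Frob .
\end{equation}

\textbf{Morrey's inequality} (\citealp[Lemma~7.16]{gilbarg2001}, followed by
H\"older's inequality). If $K\subset\R^3$ is a closed cube and $g\in C^1(K)$, then
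\begin{equation}\label{eq:morrey}
 \sup_{x,y\in K}|g(x)-g(y)|^4\le C_K\int_K\norm{\nabla g}^4,
\end{equation}
where $C_K$ depends only on the side length. On a unit cube
$\min_Kg^4\le\int_Kg^4$, and therefore
$\sup_Kg^4\le C\int_K(g^4+\norm{\nabla g}^4)$.

\textbf{Affinity.} The Hellinger affinity $\Aff(P,P')=\int\sqrt{dP\,dP'}$ does
not decrease when both laws are mapped by the same statistic; this is the
conditional Cauchy--Schwarz inequality. For positive definite $N\times N$ matrices
$\Gamma$ and $\Gamma_0$, simultaneous diagonalization gives
\begin{equation}\label{eq:affinity}
 -\log\Aff\bigl(N_N(0,\Gamma),N_N(0,\Gamma_0)\bigr)
 =\sum_{i=1}^N\varphi(\log\lambda_i),
 \qquad\varphi(y)=\tfrac12\log\cosh(y/2),
\end{equation}
where the $\lambda_i$ are the eigenvalues of $\Gamma_0^{-1}\Gamma$. The function
$\varphi$ is convex and Lipschitz, and $\varphi(y)\ge c\min(y^2,|y|)$.

\subsection{Auxiliary lemmas}

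All four lemmas hold uniformly over $\theta_0\in\Theta$, with no interiority
requirement. Only Lemma~\ref{lem:separation} uses Assumption~\ref{ass:coverage}.

\begin{lemma}[Covariance derivatives]\label{lem:upper}
There is $c_0>0$ such that, for $\theta=(s,l,t)\in\Theta$, $|l'-l|\le c_0/b$, and
$k\in\{0,1,2\}$, the matrix
$W_k=\Sigma_\theta^{-1/2}R^{(k)}(l')\Sigma_\theta^{-1/2}$ satisfies
\[
 \norm{W_k}_\op\le Cb^k,\qquad \norm{W_k}_\Frob\le Cb^{k+p/2},\qquad
 \norm{W_k}_*\le Cb^{k+p}.
\]
Here $R^{(k)}$ is the $k$th derivative of $R$.
\end{lemma}

Define $B_a(\theta)=d_a^{-1}\Sigma_\theta^{-1/2}(\partial_a\Sigma_\theta)
\Sigma_\theta^{-1/2}$ for $a\in\{s,l,t\}$. Taking $l'=l$ in the lemma, we have
$B_s(\theta)=\epsilon W_0$, $B_l(\theta)=\epsilon sW_1/b$, and
$B_t(\theta)=n^{-1/2}\Sigma_\theta^{-1}$. Since $\Sigma_\theta\succeq t_-I_n$,
\begin{equation}\label{eq:B}
 \norm{B_a(\theta)}_\op\le C\epsilon,\qquad\norm{B_a(\theta)}_\Frob\le C,
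 \qquad\theta\in\Theta .
\end{equation}
We work in the local coordinate $h$, and set
\begin{gather*}
 \theta_h=\theta_0+D^{-1}h,\qquad U=D(\Theta-\theta_0),\qquad
 L(h)=\ell_n(\theta_h)-\ell_n(\theta_0),\\
 \Aff(h)=\Aff(P_{\theta_h},P_{\theta_0})=\E e^{L(h)/2}.
\end{gather*}
Under $P_{\theta_h}$, the score is $\partial_aL(h)=\chi(B_a(\theta_h))$, with
$X=\Sigma_{\theta_h}^{-1/2}Y$. Writing $B_a=B_a(\theta_0)$, we have in particular
$\Delta_a=\chi(B_a)$ and $J_{aa'}=\frac12\tr(B_aB_{a'})$.

\begin{lemma}[Separation]\label{lem:separation}
Let $\psi(r)=\min(r^2,r/\epsilon)$. For every $h\in U$,
\[
 \Aff(h)\le\exp\bigl[1-c\{\psi(\norm{h_\spat})+h_t^2\}\bigr].
\]
\end{lemma}

\begin{lemma}[Localization]\label{lem:localization}
For a Borel set $\mathcal A\subset\R^3$, let $\mathcal A^+$ consist of the points
of $U$ within distance $2$ of $\mathcal A$. Then
\[
 \PP\{\widehat h\in\mathcal A\}\le C\int_{\mathcal A^+}\Aff(h)^{1/2}\,dh .
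\]
\end{lemma}

\begin{lemma}[Local expansion]\label{lem:expansion}
Let $\mathcal E(h)=L(h)-h^\top\Delta+\frac12h^\top Jh$. For every fixed $H>0$,
\[
 \E\sup_{h\in[-H,H]^3}|\mathcal E(h)|=O(\epsilon).
\]
\end{lemma}

\section{Proofs of the main results}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\textbf{Part (i).}
The bound $J\preceq CI_3$ follows from \eqref{eq:B}. By Jensen's inequality,
$\E\Delta=0$, and Lemma~\ref{lem:expansion},
\begin{equation}\label{eq:jensen}
 -\log\Aff(h)\le-\tfrac12\E L(h)=\tfrac14h^\top Jh+O(\epsilon),
\end{equation}
uniformly over bounded $h$. Fix $H$ with $cH^2\ge2$, where $c$ is the constant of
Lemma~\ref{lem:separation}. For large $n$ the sphere $\norm h=H$ lies in $U$, and
on it $\psi(\norm{h_\spat})=\norm{h_\spat}^2$. On this sphere the left side of
\eqref{eq:jensen} is at least one, so $J\succeq3H^{-2}I_3$. The block $J_\spat$
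inherits both bounds.

Next, $t_0\Sigma_{\theta_0}^{-1}=I_n-s_0W_0$, with $W_0$ taken at $\theta_0$ and
$l'=l_0$. Lemma~\ref{lem:upper} gives
\[
 \norm{B_t-t_0^{-1}n^{-1/2}I_n}_\Frob\le Cb^{p/2}n^{-1/2},\qquad
 |J_{at}|\le\norm{B_a}_*\norm{B_t}_\op\le Cb^{p/2}n^{-1/2}\quad(a=s,l).
\]
Hence $J_{tt}=\frac12\norm{B_t}_\Frob^2\to(2t_0^2)^{-1}$ and $J_{at}\to0$.

\textbf{Part (iv).}
Put $\Psi(h)=\psi(\norm{h_\spat})+h_t^2$. Lemmas~\ref{lem:separation}
and~\ref{lem:localization} give
\[
 \PP\{\widehat h\in\mathcal A\}
 \le C\exp\Bigl(-\frac c4\inf_{\mathcal A^+}\Psi\Bigr)\int_{\R^3}e^{-c\Psi/4}.
\]
The integral is bounded in $n$, because $\psi(r)\ge\min(r^2,r)$. Let $H\ge4$. If
$\mathcal A=\{\norm{h_\spat}\ge H\}$, then $\Psi\ge\psi(H/2)\ge\psi(H)/4$ on
$\mathcal A^+$. If $\mathcal A=\{|h_t|\ge H\}$, then $\Psi\ge H^2/4$ on
$\mathcal A^+$. This proves both bounds for $H\ge4$, and enlarging $C$ covers
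$H<4$.

\textbf{Part (ii).}
Let $h^*=J^{-1}\Delta$, the maximizer of $h^\top\Delta-\frac12h^\top Jh$. Then
$h^*=O_\PP(1)$ by (i), since $\Delta$ has covariance $J$, and
$\widehat h=O_\PP(1)$ by (iv). A fixed cube $K=[-H,H]^3$ lies in $U$ for large
$n$. When $K$ contains both points, $L(\widehat h)\ge L(h^*)$, and so
\[
 \tfrac12(\widehat h-h^*)^\top J(\widehat h-h^*)
 \le\mathcal E(\widehat h)-\mathcal E(h^*)\le2\sup_K|\mathcal E|=o_\PP(1).
\]
The probability of this event is as close to one as we wish if $H$ is large. By
(i), $\widehat h-h^*=o_\PP(1)$. The rates restate $\widehat h=O_\PP(1)$.

\textbf{Part (iii).}
Let $v=v_n$ be a bounded sequence in $\R^3$, and let $\lambda_j$ be the
eigenvalues of $B=\sum_av_aB_a$. By \eqref{eq:B}, $\max_j|\lambda_j|=O(\epsilon)$
and $\sum_j\lambda_j^2=2v^\top Jv=O(1)$. Since $v^\top\Delta=\chi(B)$,
\begin{equation}\label{eq:cf}
 \E e^{\mathrm iv^\top\Delta}
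 =\exp\Bigl[-\frac12\sum_j\{\log(1-\mathrm i\lambda_j)+\mathrm i\lambda_j\}\Bigr]
 =\exp\bigl\{-\tfrac12v^\top Jv+O(\epsilon)\bigr\}.
\end{equation}
The matrix $O_n=M_nD^{-1}J^{-1/2}$ is orthogonal, and (ii) gives
\[
 M_n(\thetan-\theta_0)=O_nJ^{1/2}\widehat h=O_nJ^{-1/2}\Delta+o_\PP(1).
\]
Taking $v=J^{-1/2}O_n^\top u$ in \eqref{eq:cf}, for fixed $u\in\R^3$, proves the
first limit. For the second, use $\widehat h_t=e_t^\top J^{-1}\Delta+o_\PP(1)$ and
take $v=uJ^{-1}e_t$ with $u\in\R$. By (i),
$v^\top Jv=u^2(J^{-1})_{tt}\to2t_0^2u^2$.

\textbf{Part (v).}
By (iv), $\PP\{\norm{\widehat h}\ge H\}\le Ce^{-cH^2}+Ce^{-cH/\epsilon}$.
Integrating this against $\lambda e^{\lambda H}\,dH$ bounds
$\E e^{\lambda\norm{\widehat h}}$ as soon as $c/\epsilon\ge2\lambda$. Also
$\norm{M_n(\thetan-\theta_0)}=\norm{J^{1/2}\widehat h}\le C\norm{\widehat h}$.
Thus $f(\widehat h)$ and $f(M_n(\thetan-\theta_0))$ are bounded in $L^2$ for
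large $n$, hence uniformly integrable. The second limit in (v) now follows from
(iii).

For the first limit, (i) shows that every subsequence has a further subsequence
along which $J$ tends to a positive definite matrix $J_*$. Along it,
$\widehat h\Rightarrow J_*^{-1/2}Z$, by (iii) with $M_n=J^{1/2}D$. Then
$\E f(\widehat h)$ and $\E f(J^{-1/2}Z)$ both tend to $\E f(J_*^{-1/2}Z)$, by
uniform integrability and dominated convergence respectively. The last two
assertions are the cases $f(x)=x_a$ and $f(x)=x_ax_{a'}$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:minimax}}

\begin{proof}
The upper bound follows by integrating (iv), whose proof is uniform over
$\theta_0\in\Theta$. For the lower bound, fix an interior $\theta_0$ and take
$h=e_a$, so that $\theta_h\in\Theta$ for large $n$. By \eqref{eq:jensen} and
$J\preceq CI_3$, neither of which uses coverage, $\Aff(h)\ge c$. An estimate
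cannot be at distance less than $1/(2d_a)$ from both $\theta_{0,a}$ and
$\theta_{h,a}$. The probabilities of an error of at least $1/(2d_a)$ under the two
laws therefore sum to at least
$\int\min(dP_{\theta_0},dP_{\theta_h})\ge\frac12\Aff(h)^2$, the last step by
Cauchy--Schwarz. Markov's inequality completes the proof.
\end{proof}

\section{Proofs of the lemmas in Appendix~\ref{app:lemmas}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:upper}}

\begin{proof}
Let $\xi\sim N_p(0,I_p)$; expectations in this proof are over $\xi$. Set
$\nu=\lceil3b\rceil$, and for $v\in\R^n$ and $z\in\R^p$ define
\[
 f_v(z)=\sum_{i=1}^nv_i\Bigl(\cos\frac{\langle z,x_i\rangle}l
 +\sin\frac{\langle z,x_i\rangle}l\Bigr),\qquad
 w(z)=e^{\norm z^2/(4\nu)} .
\]

\textbf{Derivatives as weights.}
Put $\rho=l'/l$. The density of $\xi/\rho$ relative to that of $\xi$ is the even
function $g_\rho(z)=\rho^pe^{(1-\rho^2)\norm z^2/2}$. We have
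$R(l')_{ij}=\E\cos(\langle\xi/\rho,x_i-x_j\rangle/l)$ and
$(\cos y+\sin y)(\cos y'+\sin y')=\cos(y-y')+\sin(y+y')$. The sine term has mean
zero by symmetry, so
\[
 v^\top R(l')v=\E\bigl[g_\rho(\xi)f_v(\xi)^2\bigr].
\]
Choose $c_0$ so small that $|1-\rho^2|\le1/(4\nu)$. For $k\le2$,
\[
 |\partial_\rho^kg_\rho(z)|\le C(1+\norm z^2)^ke^{\norm z^2/(8\nu)}
 \le C\nu^kw(z).
\]
Differentiating under the expectation gives
\begin{equation}\label{eq:weight}
 |v^\top R^{(k)}(l')v|\le Cb^k\,\E[wf_v^2],\qquad
 v^\top R(l)v=\E f_v^2 .
\end{equation}

\textbf{Truncation.}
Write $f_v=P_v+r_v$, where $P_v$ is the Taylor polynomial of degree $\nu-1$ at
the origin. Since $\norm{x_i}/l\le C$, Taylor's theorem gives
$r_v(z)^2\le2n\norm v^2(C\norm z)^{2\nu}/(\nu!)^2$. Now
$\norm z^{2\nu}\le8^\nu\nu!\,e^{\norm z^2/8}$, $w(z)\le e^{\norm z^2/8}$, and
$\E e^{\norm\xi^2/4}=2^{p/2}$. As $\nu!=n^{3+o(1)}$,
\begin{equation}\label{eq:remainder}
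 \E r_v^2\le\E[wr_v^2]\le\frac{nC^\nu}{\nu!}\norm v^2\le\frac{\norm v^2}n .
\end{equation}
Define the positive semidefinite matrix $S$ by $v^\top Sv=\E P_v^2$. The linear
map $v\mapsto P_v$ takes values in a space of dimension at most $\nu^p$, so $S$
has rank at most $\nu^p$. By \eqref{eq:weight} and \eqref{eq:remainder},
$S\preceq2R(l)+2I_n/n\preceq C\Sigma_\theta$.

\textbf{Removing the weight.}
Apply H\"older's inequality and then \eqref{eq:hyper}, with $q=2\nu/(\nu-1)$:
\[
 \E[wP_v^2]\le\norm w_{L^\nu}\norm{P_v}_{L^q}^2
 \le2^{p/(2\nu)}\Bigl(1+\frac2{\nu-1}\Bigr)^{\nu-1}\E P_v^2\le C\,v^\top Sv .
\]
Together with \eqref{eq:weight} and \eqref{eq:remainder}, this gives
$\pm R^{(k)}(l')\preceq Cb^k(S+I_n/n)$. Hence
\[
 \pm W_k\preceq Cb^k(S'+I_n/n),\qquad
 S'=\Sigma_\theta^{-1/2}S\Sigma_\theta^{-1/2},
\]
where $\norm{S'}_\op\le C$ and $\tr S'\le C\nu^p$. Evaluating both sides on an
orthonormal eigenbasis of $W_k$ shows that $\norm{W_k}_\op\le Cb^k$ and
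$\norm{W_k}_*\le Cb^{k+p}$. Finally,
$\norm{W_k}_\Frob^2\le\norm{W_k}_\op\norm{W_k}_*$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:separation}}

\begin{proof}
Write $\theta=\theta_h=(s,l,t)$. All error terms below are uniform in
$\theta,\theta_0\in\Theta$. Let $V$ be an $N\times n$ matrix of rank $N$ that does
not depend on the parameter. Passing to the statistic $VY$, and applying Jensen's
inequality in \eqref{eq:affinity}, we get
\begin{equation}\label{eq:det}
 -\log\Aff(h)\ge N\varphi(\Lambda_V),\qquad
 \Lambda_V=\frac1N\log\frac{\det(V\Sigma_\theta V^\top)}
 {\det(V\Sigma_{\theta_0}V^\top)} .
\end{equation}
We use this for three choices of $V$.

\textbf{The full data.}
The partial derivatives of $\log\det\Sigma_\theta-n\log t$ in $s$, $l$, and $t$
are $\tr W_0$, $s\tr W_1$, and $-(s/t)\tr W_0$, with $l'=l$. All three are
$O(b^{p+1})$ on $\Theta$, by Lemma~\ref{lem:upper}. So
$\Lambda_{I_n}=\log(t/t_0)+O(b^{p+1}/n)$. This is bounded, and \eqref{eq:det}
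yields
\begin{equation}\label{eq:nugget}
 -\log\Aff(h)\ge cn\Lambda_{I_n}^2\ge c\,h_t^2-o(1).
\end{equation}

\textbf{Two noiseless grids.}
Let $m=\lfloor\kappa b/(16p)\rfloor$. After a rigid motion, which leaves
$\Sigma_\theta$ unchanged, $Q=[0,2m\delta]^p$ with $\delta\asymp1/m$. Fix
$k\in\{m,2m\}$. On the grid $\delta\{0,\dots,k-1\}^p$, the field $F$ has
covariance $\Gamma_\theta=sT^{\otimes p}$, where, for $0\le i,j<k$,
\[
 T_{ij}=e^{-\alpha(i-j)^2/2}=e^{-\alpha i^2/2}\,z_i^{\,j}\,e^{-\alpha j^2/2},
 \qquad z_i=e^{\alpha i},\qquad\alpha=\delta^2/l^2\asymp m^{-2}.
\]
Vandermonde's formula gives
\begin{equation}\label{eq:vandermonde}
 \det T=\prod_ie^{-\alpha i^2}\prod_{j<i}(z_i-z_j)
 =\prod_{j<i}\bigl(1-e^{-\alpha(i-j)}\bigr).
\end{equation}
With $x=\alpha(i-j)=O(1/m)$, the derivative of $\log(1-e^{-x})$ with respect to
$\log l$ is $-2x/(e^x-1)=-2+O(1/m)$. There are $k(k-1)/2$ factors, so
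$\log\det T$ has derivative $-k^2+O(m)$. Put $u=\log(s/s_0)$ and $v=\log(l/l_0)$.
Since $k^{-p}\log\det\Gamma_\theta=\log s+(p/k)\log\det T$,
\begin{equation}\label{eq:yk}
 y_k\coloneqq\frac1{k^p}\log\frac{\det\Gamma_\theta}{\det\Gamma_{\theta_0}}
 =u-\{pk+O(1)\}v .
\end{equation}

We also need a crude bound on $\Gamma_\theta^{-1}$. Column $i$ of the inverse of
the matrix $(z_i^{\,j})$ lists the coefficients of the Lagrange polynomial
$\prod_{j\ne i}(z-z_j)/(z_i-z_j)$. Their absolute values sum to at most
$\prod_{j\ne i}(1+z_j)/|z_i-z_j|\le(Cm^2)^k$, because $1\le z_j\le C$ and
$|z_i-z_j|\ge\alpha$. The factors $e^{\alpha i^2/2}$ are bounded and $k\le2m$, so
\begin{equation}\label{eq:inverse}
 \norm{\Gamma_\theta^{-1}}_\op\le(Cm)^{4mp}=n^{\kappa/4+o(1)} .
\end{equation}

\textbf{Local averages.}
Let $\eta=C_hn^{-\kappa}$ and $r=\lceil n^{\kappa/2}\rceil$, so that
$3r\eta\le\delta$ for large $n$. To each grid node $x$ attach the $r$ points
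$x+3j\eta e_1$, $0\le j<r$. All the attached points lie in $Q$, and any two of
them are at least $3\eta$ apart. Assumption~\ref{ass:coverage} provides a design
point within $\eta$ of each, and these design points are distinct. Every node thus
has its own $r$ observations, located within $3r\eta=O(n^{-\kappa/2})$ of it. Let
$V_k$ be the $k^p\times n$ matrix that averages them node by node.

We have $V_kV_k^\top=I/r$, and the kernel is Lipschitz uniformly over $\Theta$.
Hence every entry of $V_k\Sigma_\theta V_k^\top-\Gamma_\theta$ is
$O(n^{-\kappa/2})$, and its operator norm is at most $n^{-\kappa/2+o(1)}$. By
\eqref{eq:inverse}, all eigenvalues of
$\Gamma_\theta^{-1/2}V_k\Sigma_\theta V_k^\top\Gamma_\theta^{-1/2}$ are
$1+O(n^{-\kappa/5})$. The same holds at $\theta_0$, so
$\Lambda_{V_k}=y_k+O(n^{-\kappa/5})$. Since $\varphi$ is Lipschitz,
\eqref{eq:det} gives
\begin{equation}\label{eq:grid}
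 -\log\Aff(h)\ge m^p\varphi(y_k)-o(1),\qquad k=m,\,2m .
\end{equation}

\textbf{Conclusion.}
Let $y=\max(|y_m|,|y_{2m}|)$. By \eqref{eq:yk}, $y_m-y_{2m}=\{pm+O(1)\}v$. This
gives $m|v|\le Cy$, and then $|u|\le|y_m|+Cm|v|\le Cy$. Therefore
\[
 y\ge c(|u|+b|v|)\ge c(|s-s_0|+b|l-l_0|)\ge c\,\epsilon\norm{h_\spat}.
\]
As $m^p\asymp\epsilon^{-2}$, \eqref{eq:grid} becomes
\[
 -\log\Aff(h)\ge c\,\epsilon^{-2}\min(y^2,y)-o(1)
 \ge c\,\psi(\norm{h_\spat})-o(1).
\]
Averaging this bound with \eqref{eq:nugget} proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:localization}}

\begin{proof}
For large $n$ every side of the box $U$ has length at least one. Hence
$\widehat h$ lies in a unit cube contained in $U$. If $\widehat h\in\mathcal A$,
this cube is contained in $\mathcal A^+$. The function $g=e^{3L/16}$ satisfies
$g(\widehat h)\ge g(0)=1$, so the unit cube form of \eqref{eq:morrey} gives
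\[
 \mathbf 1\{\widehat h\in\mathcal A\}
 \le C\int_{\mathcal A^+}e^{3L(h)/4}\bigl(1+\norm{\nabla L(h)}^4\bigr)\,dh .
\]
Split $e^{3L/4}=e^{L/4}e^{L/2}$, and recall that
$e^{L(h)}=dP_{\theta_h}/dP_{\theta_0}$. By Cauchy--Schwarz, the expectation of the
integrand is at most
\[
 \Aff(h)^{1/2}\,
 \Bigl\{\E_{\theta_h}\bigl(1+\norm{\nabla L(h)}^4\bigr)^2\Bigr\}^{1/2}.
\]
Under $P_{\theta_h}$ we have $\partial_aL(h)=\chi(B_a(\theta_h))$, so the second
factor is bounded by \eqref{eq:qf} and \eqref{eq:B}. Tonelli's theorem finishes
the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:expansion}}

\begin{proof}
Constants in this proof may depend on $H$. For $h\in K=[-H,H]^3$, put
\[
 A(h)=\Sigma_{\theta_0}^{-1/2}\Sigma_{\theta_h}\Sigma_{\theta_0}^{-1/2},
\]
and let subscripts denote derivatives in $h$. Then $A(0)=I_n$ and $A_a(0)=B_a$.
The lengthscale $l'$ of $\theta_h$ is within $H\epsilon/b\le c_0/b$ of $l_0$, so
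Lemma~\ref{lem:upper} applies at $\theta_0$. If $s'$ is the spatial variance of
$\theta_h$, then
\[
 A_s=\epsilon W_0,\quad A_l=\epsilon s'W_1/b,\quad A_t=B_t,\quad
 A_{sl}=\epsilon^2W_1/b,\quad A_{ll}=\epsilon^2s'W_2/b^2,
\]
and the other second derivatives vanish. Thus $\norm{A_a}_\op\le C\epsilon$,
$\norm{A_a}_\Frob\le C$, and $\norm{A_{aa'}}_\Frob\le C\epsilon$ on $K$.
Integrating along the segment from $0$ to $h$ gives
\[
 \norm{A-I_n}_\op\le C\epsilon,\qquad\norm{A_a-B_a}_\Frob\le C\epsilon,\qquad
 \Bigl\|A-I_n-\sum_{a'}h_{a'}B_{a'}\Bigr\|_\Frob\le C\epsilon .
\]
In particular, $G_a=A^{-1}A_aA^{-1}$ satisfies
$\norm{G_a-B_a}_\Frob\le C\epsilon$.

With $X=\Sigma_{\theta_0}^{-1/2}Y$, we have
$L(h)=-\frac12\log\det A-\frac12X^\top(A^{-1}-I_n)X$. Differentiating once,
\[
 \partial_aL(h)=\chi(G_a)-\tfrac12\tr\{G_a(A-I_n)\}
 =\Delta_a+\chi(G_a-B_a)-(Jh)_a+O(\epsilon),
\]
where the $O(\epsilon)$ term is deterministic and uniform on $K$. So
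$\partial_a\mathcal E(h)=\chi(G_a-B_a)+O(\epsilon)$, and \eqref{eq:qf} gives
$\E\norm{\nabla\mathcal E(h)}^4\le C\epsilon^4$. Since $\mathcal E(0)=0$,
\eqref{eq:morrey} yields
\[
 \E\sup_K|\mathcal E|^4\le C\int_K\E\norm{\nabla\mathcal E(h)}^4\,dh
 \le C\epsilon^4 .\qedhere
\]
\end{proof}

\end{document}
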